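\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cd}{\circledast}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathfrak M}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}{\Large\bf L\'evy processes for generalized statistics without moment assumptions: a criterion of existence and chaotic decomposition}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}{\bf Abstract}\end{center}
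\noindent
Let $Q$ be a Hermitian function of modulus one, describing a generalized (for example, anyon) statistics. Bo\.zejko, Lytvynov and Wysocza\'nski constructed a $Q$-L\'evy process with L\'evy measure $x^{-2}\nu(dx)$, and proved a chaotic decomposition for it, when $\nu$ is a probability measure with an exponential moment. We replace this assumption by a necessary and sufficient one. Let $\nu$ be any measure allowed by the classical L\'evy--Khintchine formula. For every statistics other than the bose one, the cutoff of large jumps can be removed if and only if
$$\sum_{n\in\mathbb Z}\frac{\nu([n,n+1))^2}{1+n^2}<\infty.$$
In particular, an $\alpha$-stable anyon or fermion process exists if and only if $\alpha>1/2$. Under this condition alone, we prove that the vacuum is cyclic and that the noncommutative $L^2$-space of the process has an orthogonal expansion in multiple stochastic integrals.}

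\section{Introduction}

In 1995, Liguori and Mintchev \cite{LM} constructed the Fock representation of the relations
\begin{equation}\label{QCR}
\partial_s\partial_t^\dag=Q(s,t)\partial_t^\dag\partial_s+\delta(s,t),\qquad \partial_s\partial_t=Q(t,s)\partial_t\partial_s,\qquad s,t\in T,
\end{equation}
where $Q(s,t)=\overline{Q(t,s)}$ and $|Q(s,t)|=1$. Bosons and fermions correspond to $Q\equiv1$ and $Q\equiv-1$. If $T$ is ordered and $Q(s,t)=q$ for $s<t$, one obtains anyons, see \cite{GM,GS}.

Bo\.zejko, Lytvynov and Wysocza\'nski \cite{BLW} introduced cumulants, independence and L\'evy processes for these statistics. Their processes are the operators
\begin{equation}\label{old}
a^+(f\otimes1)+a^0(f\otimes x)+a^-(f\otimes1)
\end{equation}
in the $Q$-Fock space over $L^2(T)\otimes L^2(\R,\nu)$, where $\nu$ is a probability measure with $\int e^{\varepsilon|x|}\nu(dx)<\infty$ for some $\varepsilon>0$. The L\'evy measure is $x^{-2}\nu(dx)$, and $\nu(\{0\})$ gives the Gaussian part. For these processes they proved that the vacuum is cyclic and obtained a chaotic decomposition \cite[Theorem~7.2]{BLW} of the kind found by Nualart and Schoutens \cite{NS}. Later, Bo\.zejko, Lytvynov and Rodionova \cite{BLR} worked, for anyons, with a finite measure $\nu$ such that the polynomials are dense in $L^2(\nu)$. The earlier decomposition of Anshelevich \cite{A1} for the $q$-commutation relations, $-1<q<1$, concerns compactly supported $\nu$. In all these papers, $\nu$ has moments of every order.

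In classical probability no moments are needed. Each measure with
\begin{equation}\label{LK}
\int_\R(1+x^2)^{-1}\nu(dx)<\infty
\end{equation}
gives a L\'evy process, which is the limit of the processes with truncated jumps. It has a Fock realization \cite[Section~21]{P} and a chaotic decomposition, see It\^o \cite{Ito} and also \cite{DE,VT}. Free probability admits the same class of L\'evy measures \cite{BV}. One might therefore expect the results of \cite{BLW} to extend to all measures satisfying \eqref{LK}.

The main aim of this paper is to show that this is false for every $Q\not\equiv1$, and to prove the results of \cite{BLW} on the exact class of measures for which the process exists. This class does not depend on $Q\not\equiv1$. It is given by
\begin{equation}\label{main}
\sum_{n\in\mathbb Z}\frac{\nu([n,n+1))^2}{1+n^2}<\infty.
\end{equation}
In Section~2 we define the truncated processes and state the criterion (Theorem~\ref{crit}). Under \eqref{main} they converge in the strong resolvent sense. If \eqref{main} fails, then for a suitable test function even the vacuum distributions are not tight, whichever compactly supported approximation of $\nu$ and whichever additive constants one uses. Condition \eqref{main} covers all L\'evy measures whose large jumps have a first moment, and it covers the $\alpha$-stable ones precisely for $\alpha>1/2$.

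Removing the cutoff is an ultraviolet problem, and the reader may compare it with the renormalization of spin-boson models \cite{ALLV,HLV}. Here, however, the one-particle energy $f(t)x$ has no fixed sign, and the field is not a bose field. There is also an analogy with rough paths. In the stable case, the curve $u\mapsto(e^{iux}-1)/x$ in $L^2(\nu)$ has the metric of a fractional Brownian motion of index $H=\alpha/2$, and $\alpha>1/2$ is the condition $H>1/4$ of Coutin and Qian \cite{CQ}. We use no results from either theory.

Section~3 contains the key estimate. It concerns vacuum expectations of time-ordered exponentials with an arbitrary number of inserted gauge transformations. Their derivatives satisfy an infinite hierarchy of inequalities, which we solve by iteration, as one does with the Kirkwood--Salsburg equations \cite{Ru}. From this estimate we derive the sufficiency of \eqref{main} in Section~4, and its necessity in Section~5. We do not claim that the limit operators have a common core; their additivity is proved in the form of a Trotter formula.

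In Section~6 we prove, under \eqref{main} alone, the cyclicity of the vacuum and the chaotic decomposition (Theorem~\ref{chaos}). Power jump processes are no longer available, so we recover the first chaos from exponentials of small increments, in the spirit of the classical treatment in \cite{VT}. Finally, Section~7 shows that the decomposition also applies to every process satisfying the axioms of \cite{BLW}.

\section{$Q$-Fock space and truncated $Q$-L\'evy processes}

Let $T$ be a locally compact Polish space with a nonzero non-atomic Radon measure $\sigma$. We write $\mathcal B_0(T)$ for the pre-compact Borel sets and $B_0(T)$ for the real bounded Borel functions with compact support. Let $Q:T^2\to S^1$ be measurable and Hermitian, and put $Q_t:=Q(t,\cdot)$. The notation $Q\not\equiv1$ means that $Q\ne1$ on a set of positive measure.

Let $\nu$ satisfy \eqref{LK}. Points of $T\times\R$ are denoted by $y=(t,x)$, and $\G$ is the complex space $L^2(T\times\R,\sigma\otimes\nu)$. Let $\G^{\cd n}\subset\G^{\otimes n}$ consist of the functions with
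$$F(\dots,y_j,y_{j+1},\dots)=Q(t_j,t_{j+1})F(\dots,y_{j+1},y_j,\dots),\qquad 1\le j<n,$$
and let $P_n$ be the orthogonal projection onto this subspace. Applying these projections to tensor products gives an associative product $\cd$. The $Q$-Fock space is $\F:=\bigoplus_{n\ge0}\G^{\cd n}n!$, where the factor multiplies the squared norm. Scalar products are linear in the first argument, $\Omega$ is the vacuum, and $\tau(A):=(A\Omega,\Omega)$.

For $p\in\G$ and $F\in\G^{\cd n}$, put
$$a^+(p)F:=p\cd F,\qquad \partial_yF:=nF(y,\cdot),\qquad a^-(p)F:=\int\overline{p(y)}\,\partial_yF\,\sigma(dt)\nu(dx),$$
and $\Phi(p):=a^+(p)+a^-(p)$. The operator $a^0(h)$ multiplies $F$ by $\sum_jh(y_j)$. For $|\theta|=1$, the unitary operator $\Gamma(\theta)$ multiplies $F$ by $\prod_j\theta(y_j)$. We refer to \cite[Sections~2, 3]{BLW} for these objects. We will use the relations
\begin{gather}
\|a^\pm(p)F\|\le\sqrt{n+1}\,\|p\|\,\|F\|,\qquad \Gamma(\theta)\Phi(p)\Gamma(\theta)^*=\Phi(\theta p),\label{basic}\\
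\partial_y\Phi(p)F=p(y)F+\Phi(Q_tp)\partial_yF\quad\text{for a.a.\ }y=(t,x).\label{comm}
\end{gather}
The last one is \eqref{QCR} smeared in one variable.

For $R\ge1$, let $\one_R$ be the indicator of $[-R,R]$ and $c_R:=\int_{1<|x|\le R}x^{-1}\nu(dx)$. For $f\in B_0(T)$ we define
\begin{equation}\label{trunc}
\xi_R(f):=\Phi(f\otimes\one_R)+a^0(f\otimes x\one_R)+c_R\int_Tf\,d\sigma.
\end{equation}
Finite-particle vectors are analytic for this operator, and we keep the same notation for its self-adjoint closure. Thus $\xi_R$ is the field \eqref{old} for the measure $\one_R\nu$, with the usual drift that leaves the large jumps uncompensated. If $\nu$ has compact support, $\xi_R$ does not depend on large $R$, and we call it the field of $\nu$.

\begin{theorem}\label{crit}
Let $Q\not\equiv1$ and let $\nu$ satisfy \eqref{LK}. The following are equivalent.
\begin{itemize}
\item[\rm(a)] Condition \eqref{main} holds.
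\item[\rm(b)] For each $f\in B_0(T)$, the operators $\xi_R(f)$ converge in the strong resolvent sense, as $R\to\infty$, to a self-adjoint operator $\xi(f)$.
\item[\rm(c)] There are compactly supported finite measures $\nu_j$, with fields $\xi^{(j)}$, such that $(1+x^2)^{-1}\nu_j\to(1+x^2)^{-1}\nu$ weakly and, for each $f\in B_0(T)$, the vacuum distributions of $\xi^{(j)}(f)$ become tight after suitable shifts.
\end{itemize}
The implication {\rm(a)$\Rightarrow$(b)} also holds for $Q\equiv1$.
\end{theorem}

We call $(\xi(f))_{f\in B_0(T)}$ the \emph{$Q$-L\'evy process with measure $\nu$}, and say that it exists when (b) holds. The implication (b)$\Rightarrow$(c) follows by taking $\nu_j=\one_j\nu$. The other two implications are proved in Sections~4 and~5.

\begin{example}
Condition \eqref{main} holds whenever $\int_{|x|>1}|x|^{-1}\nu(dx)<\infty$, in particular for all finite $\nu$. In the $\alpha$-stable case, $\nu(dx)=c_\pm|x|^{1-\alpha}dx$ on the two half-lines, and \eqref{main} means $\alpha>1/2$. The L\'evy measure $\sum_{k\ge1}2^{-k}\delta_{2^k}$ has all moments of order less than one, but violates \eqref{main}.
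\end{example}

\section{Time-ordered exponentials and gauge changes}

A \emph{path} is a measurable function $w(s,y)$, $0\le s\le L$, such that $|w(s,\cdot)|\le w^\sharp$ for some $w^\sharp\in\G$, and which is piecewise continuous in $s$ with finitely many break points independent of $y$. Put
$$W_w(b,a):=\sum_{n\ge0}i^n\int_{b>s_1>\dots>s_n>a}\Phi(w(s_1))\dotsm\Phi(w(s_n))\,ds_1\dotsm ds_n.$$
By \eqref{basic}, this series converges on, and preserves, the space $\mathfrak E$ of all $F\in\F$ with $\sum_n\lambda^n\|F^{(n)}\|<\infty$ for every $\lambda>0$. Off the break points, $\partial_bW_w=i\Phi(w(b))W_w$ and $\partial_aW_w=-iW_w\Phi(w(a))$ on $\mathfrak E$. Hence $W_w(b,a)$ extends to a unitary operator, whose inverse is obtained by running $-w$ backwards. We set $Z(w):=\tau(W_w(L,0))$. Then
\begin{equation}\label{Z}
|Z(w)|\le1,\qquad Z(\theta w)=Z(w)\quad\text{for measurable }\theta:T\to S^1.
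\end{equation}
Let $w[t;r,s]$ denote the path $w$ multiplied by $Q_t$ at the times between $r$ and $s$, in whichever order these two numbers come.

\begin{lemma}\label{SD}
For $p\in\G$ and $s\in[0,L]$,
\begin{multline*}
\tau\big(W_w(L,s)\Phi(p)W_w(s,0)\big)=i\int\sigma(dt)\nu(dx)\bigg[\overline{p(y)}\int_0^sw(r,y)Z(w[t;r,s])\,dr\\
+p(y)\int_s^L\overline{w(r,y)}\,Z(w[t;r,s])\,dr\bigg].
\end{multline*}
\end{lemma}

\begin{proof}
By \eqref{comm},
$$\partial_y\Phi(p_1)\dotsm\Phi(p_n)\Omega=\sum_jp_j(y)\Phi(Q_tp_1)\dotsm\Phi(Q_tp_{j-1})\Phi(p_{j+1})\dotsm\Phi(p_n)\Omega.$$
Summing the series, whose bounds do not depend on $t$, we get
\begin{align*}
\partial_yW_w(s,0)\Omega&=i\int_0^sw(r,y)W_{Q_tw}(s,r)W_w(r,0)\Omega\,dr,\\
\partial_yW_w(L,s)^*\Omega&=-i\int_s^Lw(r,y)W_{Q_tw}(r,s)^*W_w(L,r)^*\Omega\,dr.
\end{align*}
The first formula gives the contribution of $a^-(p)$, and the second gives that of $a^+(p)=a^-(p)^*$.
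\end{proof}

For $\theta:T\to S^1$ and $a\in[0,L]$, let $w^{\theta,a}$ be equal to $w$ before time $a$ and to $\theta w$ after it. We call this operation a \emph{gauge change}, and put $z_{w,\theta}(a):=Z(w^{\theta,a})$. Define
$$\rho_t(s,r):=\int_\R\overline{w(s,t,x)}\,w(r,t,x)\,\nu(dx).$$
For any function $g(a,r)$, let $\widehat g(a,r)$ be $g(a,r)$ if $r<a$ and $-\overline{g(a,r)}$ if $r>a$. Off the break points,
$$z_{w,\theta}'(a)=i\tau\big(W_{\theta w}(L,a)\,\Phi((1-\theta)w(a))\,W_w(a,0)\big).$$
We apply Lemma~\ref{SD} to $w^{\theta,a}$ and use $(1-\theta)\bar\theta=\bar\theta-1$. This gives
\begin{equation}\label{z1}
z'_{w,\theta}(a)=\int\sigma(dt)\,(\overline{\theta(t)}-1)\int_0^L\widehat\rho_t(a,r)\eta_{t,a}(r)\,dr,\qquad \eta_{t,a}(r):=Z(w^{\theta,a}[t;r,a]).
\end{equation}
In particular, $z_{w,\theta}$ is Lipschitz with constant $2L\|w^\sharp\|^2$. The function $\eta_{t,a}$ is continuous, and it is made of two functions of the same kind as $z_{w,\theta}$:
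\begin{equation}\label{eta}
\eta_{t,a}=z_{w^{\theta\bar Q_t,a},\,Q_t}\ \text{ on }[0,a],\qquad \eta_{t,a}=z_{w^{\theta Q_t,a},\,\bar Q_t}\ \text{ on }[a,L].
\end{equation}

\begin{definition}
A path is of \emph{type $(A,B,J)$} if $[0,L]$ can be divided into $J$ intervals and $\rho_t(s,r)=\rho^0_t(s,r)+\partial_rk_t(s,r)$, where $k_t(s,\cdot)$ is Lipschitz on each of these intervals, $\re k_t(s,s)=0$, and
$$\int\sup_r\|k_t(\cdot,r)\|_{L^2(0,L)}\,\sigma(dt)\le A,\qquad\int\sup_{s,r}|\rho^0_t(s,r)|\,\sigma(dt)\le B.$$
\end{definition}

A gauge change multiplies $\rho_t(s,r)$ by a piecewise constant factor of modulus one, which equals $1$ on the diagonal. So it turns type $(A,B,J)$ into type $(A,B,J+1)$. The next bound does not involve $w^\sharp$, and this is what will allow us to remove the cutoff.

\begin{proposition}\label{apriori}
If $w$ is of type $(A,B,J)$ and $8\sqrt L\,A\le1$, then, for every $\theta$,
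$$\|z'_{w,\theta}\|_{L^2(0,L)}\le4BL^{3/2}+8(J+1)A.$$
\end{proposition}

\begin{proof}
Since $\re k_t(a,a)=0$, the function $\widehat k_t(a,\cdot)$ has no jump at $r=a$. Integration by parts on each of the $J$ intervals $I$ turns \eqref{z1} into
\begin{multline}\label{z2}
z'_{w,\theta}(a)=\int\sigma(dt)\,(\overline{\theta(t)}-1)\bigg[\sum_I\widehat k_t(a,\cdot)\eta_{t,a}\Big|_{\partial I}\\
+\int_0^L\widehat{\rho^0_t}(a,r)\eta_{t,a}(r)\,dr-\int_0^L\widehat k_t(a,r)\eta'_{t,a}(r)\,dr\bigg].
\end{multline}
Let $D_j$ be the supremum of $\|z'_{v,\theta}\|_{L^2}$ over all $\theta$ and all paths $v$ obtained from $w$ by at most $j$ gauge changes. All these paths are dominated by $w^\sharp$, so the sequence $(D_j)$ is bounded.

Apply \eqref{z2} to such a path $v$. There are at most $2(J+j)$ boundary terms. We have $|\eta_{t,a}|\le1$ by \eqref{Z}, and $\|\eta'_{t,a}\|_{L^2}\le2D_{j+1}$ for all $t,a$ by \eqref{eta}. Also, $\|k_t\|_{L^2([0,L]^2)}\le\sqrt L\sup_r\|k_t(\cdot,r)\|_{L^2}$. The Cauchy--Schwarz inequality in $r$, followed by Minkowski's inequality in $L^2(da)$, gives
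$$D_j\le4(J+j)A+2BL^{3/2}+4\sqrt L\,AD_{j+1}\le4(J+j)A+2BL^{3/2}+\tfrac12D_{j+1}.$$
Since $2^{-j}D_j\to0$, iteration yields $D_0\le\sum_{j\ge0}2^{-j}\big(4(J+j)A+2BL^{3/2}\big)$, which is the assertion.
\end{proof}

We now describe the paths that come from \eqref{trunc}. Let $\phi(s,t)$ be continuous and piecewise linear in $s\in[0,L]$, with $\phi(0,\cdot)=0$ and with increments $f_1,\dots,f_n\in B_0(T)$ over its consecutive intervals of linearity. Write $\dot\phi=\partial_s\phi$, and put
\begin{equation}\label{wR}
w_R(s,t,x):=\dot\phi(s,t)e^{-ix\phi(s,t)}\one_R(x),\qquad V_R(s):=e^{ic_R\int\phi(s,\cdot)\,d\sigma}\,W_{w_R}(s,0).
\end{equation}
By \eqref{basic}, $U(s):=\Gamma(e^{ix\one_R\phi(s,\cdot)})V_R(s)$ solves $U'=i\xi_R(\dot\phi(s,\cdot))U$ on $\mathfrak E$. Therefore
\begin{equation}\label{prod}
e^{i\xi_R(f_n)}\dotsm e^{i\xi_R(f_1)}=\Gamma(e^{ix\one_R\phi(L,\cdot)})V_R(L).
\end{equation}
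For a bounded Borel set $E\subset\{|x|>1\}$, define
\begin{equation}\label{kE}
\kappa_E(z):=i\int_Ee^{izx}\,\frac{\nu(dx)}x,\qquad k^E_t(s,r):=\dot\phi(s,t)\,\kappa_E\big(\phi(s,t)-\phi(r,t)\big).
\end{equation}
Then $\re k_t^E(s,s)=0$. If $E\subset[-R,R]$, the contribution of $x\in E$ to the kernel $\rho_t$ of $w_R$ is exactly $\partial_rk^E_t(s,r)$.

Finally, let $\mu(dx):=\chi_{\{|x|>1\}}|x|^{-1}\nu(dx)$ and, for a Borel set $E$ and $u>0$,
$$S_E(u)^2:=u^2\sum_{n\in\mathbb Z}\mu\big(E\cap[n/u,(n+1)/u)\big)^2,\qquad S:=S_\R.$$
Condition \eqref{main} says that $S(1)<\infty$. The following is a standard inequality for Wiener amalgams, compare with \cite{FS}.

\begin{lemma}\label{amalgam}
We have $u\int_{-u}^u|\kappa_E(z)|^2dz\le12\pi S_E(u)^2$.
\end{lemma}

\begin{proof}
The function $g(z)=8z^{-2}\sin^2(z/2)$ is at least $1$ on $[-1,1]$, and $\int g(z)e^{izx}dz=4\pi(1-|x|)_+$. Hence
$$\int g(z/u)|\kappa_E(z)|^2dz\le4\pi u\,\mu^{\otimes2}\{(x,x')\in E^2:|x-x'|<1/u\}\le12\pi u^{-1}S_E(u)^2.\qedhere$$
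\end{proof}

\section{Removal of the cutoff}

\begin{proposition}\label{conv}
Assume \eqref{main}, and fix $\Delta\in\mathcal B_0(T)$, $M\in\mathbb N$ and $F\in\F$. Then $e^{i\xi_R(f_n)}\dotsm e^{i\xi_R(f_1)}F$ converges as $R\to\infty$. The convergence is uniform in $n$ and in $f_1,\dots,f_n\in B_0(T)$ that vanish outside $\Delta$ and satisfy $f_if_j\ge0$ for all $i,j$ and $\sum_j\sup|f_j|\le M$.
\end{proposition}

\begin{proof}
We can choose $\phi$ in \eqref{prod} so that $L=1$ and $|\dot\phi|\le M$. Each function $\phi(\cdot,t)$ is monotone. We change variables and use Lemma~\ref{amalgam} together with $S_E(M)\le MS_E(1)$. This gives
\begin{equation}\label{kbound}
\|k^E_t(\cdot,r)\|^2_{L^2(0,1)}\le\chi_\Delta(t)\,M\int_{-M}^M|\kappa_E|^2\,dz\le12\pi M^2S_E(1)^2\chi_\Delta(t).
\end{equation}
Put $\epsilon_R:=S_{\{|x|>R\}}(1)$, so that $\epsilon_R\to0$.

The factor $\Gamma$ in \eqref{prod} converges strongly, uniformly in $\phi$, since it does not depend on large $R$ on vectors with bounded $x$-support. So it suffices to show that $V_R(1)F$ is uniformly Cauchy for $F$ in a total set of such vectors. (Note that $V_R(1)F$ is then supported in $\{|x|\le R\}$ for large $R$.) We take $F=W_v(1,0)\Omega$, where $v$ is a piecewise constant path with bounded $x$-support. These vectors form a total set, because differentiating $e^{i\lambda_1\Phi(p_1)}\dotsm e^{i\lambda_m\Phi(p_m)}\Omega$ gives all $\Phi(p_1)\dotsm\Phi(p_m)\Omega$.

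Let $K\ge1$ be such that $v=0$ for $|x|>K$, and let $K\le R<R'$. For $s\in[0,1]$, let $w^{(s)}$ be the path of length $2+2s$ which consists of four pieces: $v$; then $w_{R'}$ on $[0,s]$; then $-w_R$ run backwards from $s$ to $0$; then $-v$ run backwards. We have
$$\Theta(s):=(V_{R'}(s)F,V_R(s)F)=\omega(s)Z(w^{(s)}),\qquad|\omega(s)|=1.$$

Let us find the type of $w^{(s)}$. Take for $\rho^0_t$ the contribution of $|x|\le K$. It gives a constant $B$ depending only on $v,K,M,\Delta$. The region $|x|>K$ contributes only when both times are in the two middle pieces. There the path has the form \eqref{wR}, with $\phi$ run forwards and then backwards. So $k_t$ is given by \eqref{kE}, with $E=\{K<|x|\le R'\}$ if both times are in the second piece and $E=\{K<|x|\le R\}$ otherwise. Elsewhere we put $k_t=0$. By \eqref{kbound}, $w^{(s)}$ is of type $(A,B,4)$ with $A=\sqrt{24\pi}\,M\sigma(\Delta)\epsilon_K$. Fix $K$ so large that $16A\le1$. Proposition~\ref{apriori}, applied after one gauge change at time $1+s$, shows that the functions
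$$\zeta_{t,s}(r):=Z\big(w^{(s)}[t;1+r,1+s]\big),\qquad0\le r\le s,$$
satisfy $\|\zeta'_{t,s}\|_{L^2}\le D$, where $D$ does not depend on $t,s,\phi,R,R'$.

Now let $E=\{R<|x|\le R'\}$. Then $k_t^E(s,s)=i(c_{R'}-c_R)\dot\phi(s,t)$, and so
$$\Theta'(s)=i\big(\Phi(w_{R'}(s)-w_R(s))V_{R'}(s)F,V_R(s)F\big)+\Theta(s)\int k^E_t(s,s)\,\sigma(dt).$$
The function $w_{R'}(s)-w_R(s)$ is supported in $T\times E$, and only the second piece of $w^{(s)}$ is nonzero there. Hence Lemma~\ref{SD} gives
\begin{align*}
\Theta'(s)&=\omega(s)\int\sigma(dt)\bigg[k^E_t(s,s)\zeta_{t,s}(s)-\int_0^s\partial_rk^E_t(s,r)\,\zeta_{t,s}(r)\,dr\bigg]\\
&=\omega(s)\int\sigma(dt)\bigg[k^E_t(s,0)\zeta_{t,s}(0)+\int_0^sk^E_t(s,r)\zeta'_{t,s}(r)\,dr\bigg].
\end{align*}
We integrate over $s$ and use \eqref{kbound} and $\Theta(0)=1$:
$$\|V_{R'}(1)F-V_R(1)F\|^2\le2|1-\Theta(1)|\le2\sqrt{12\pi}\,M\sigma(\Delta)(1+D)\,\epsilon_R\to0.\qedhere$$
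\end{proof}

\begin{proof}[Proof of {\rm(a)$\Rightarrow$(b)} in Theorem~\ref{crit}]
Take $n=1$ and $f_1=uf$. The groups $e^{iu\xi_R(f)}$ converge strongly, locally uniformly in $u\in\R$. The limit is therefore a strongly continuous unitary group, and we let $\xi(f)$ be its generator. Strong convergence of the groups is equivalent to strong resolvent convergence \cite[Theorem~VIII.21]{RS}.
\end{proof}

\begin{corollary}
Assume \eqref{main}. If $f,g\in B_0(T)$ and $fg\ge0$, in particular if $f$ and $g$ have disjoint supports, then $\big(e^{i\xi(f)/n}e^{i\xi(g)/n}\big)^n\to e^{i\xi(f+g)}$ strongly.
\end{corollary}

\begin{proof}
For $\xi_R$ this is Trotter's formula \cite[Theorem~VIII.31]{RS}, since $\xi_R(f)+\xi_R(g)$ is essentially self-adjoint. By the uniformity in Proposition~\ref{conv}, the limits in $n$ and $R$ can be interchanged.
\end{proof}

\section{Vacuum distributions and necessity of the condition}

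Fix $f\in B_0(T)$ and $R$, and put $\Lambda(s):=\tau(e^{is\xi_R(f)})$. We use \eqref{wR} with $\phi(s,t)=sf(t)$. Let $\kappa:=\kappa_{\{1<|x|\le R\}}$ and $k_t(z):=f(t)\kappa(f(t)z)$. Then
$$\rho_t(s,r)=\rho^0_t(s,r)+\partial_r\,k_t(s-r),\qquad\rho_t^0(s,r)=f(t)^2\int_{|x|\le1}e^{i(s-r)f(t)x}\nu(dx).$$
Since $\overline{k_t(-z)}=-k_t(z)$, we have $\widehat k_t(a,r)=k_t(|a-r|)$. In this section and the next, we write
$$\zeta_{t,s}:=e^{isc_R\int f\,d\sigma}\,z_{w,Q_t},\qquad\text{where }w=w_R\!\restriction\![0,s].$$
By \eqref{Z} and \eqref{prod}, $\zeta_{t,s}(0)=\zeta_{t,s}(s)=\Lambda(s)$. Lemma~\ref{SD} gives
$$\Lambda'(s)=\int\sigma(dt)\Big[k_t(0)\Lambda(s)-\int_0^s\rho_t(s,r)\zeta_{t,s}(r)\,dr\Big],$$
and after integration by parts
\begin{equation}\label{ODE}
\Lambda'(s)=\int\sigma(dt)\bigg[k_t(s)\Lambda(s)+\int_0^sk_t(s-a)\zeta'_{t,s}(a)\,da-\int_0^s\rho^0_t(s,a)\zeta_{t,s}(a)\,da\bigg].
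\end{equation}

Assume now that $Q\not\equiv1$. The complement of the diagonal in $T^2$ is a countable union of rectangles with disjoint pre-compact sides. So there are disjoint $\Delta_1,\Delta_2\in\mathcal B_0(T)$ with
$$\gamma:=\frac13\int_{\Delta_1\times\Delta_2}(1-\re Q)\,d\sigma^{\otimes2}>0.$$
We take $f=\chi_{\Delta_1}-\chi_{\Delta_2}$, and put $\delta(u):=\int_{|x|>1}\min(u|x|,1)\,x^{-2}\nu(dx)$.

\begin{proposition}\label{decay}
Let $\nu$ be supported in $[-R,R]$, with $\nu([-1,1])\le b$. There are $\varepsilon_0,C>0$, depending only on $f$ and $b$, such that, if $0<u\le1$ and $\varepsilon:=S(u)\le\varepsilon_0$, then
$$|\Lambda(u)|\le\exp\big(-\gamma\varepsilon^2+C\delta(u)(\varepsilon+\delta(u))\big)+C(u^2+\varepsilon^3).$$
\end{proposition}

\begin{proof}
All integrals over $T$ below are over $\Delta_1\cup\Delta_2$, and $0<s\le u$. By Lemma~\ref{amalgam}, $\|k_t\|_{L^2(-u,u)}=O(\varepsilon u^{-1/2})$. So $w_R\!\restriction\![0,s]$ is of type $(A,B,1)$ with $A=O(\varepsilon u^{-1/2})$ and $B=O(1)$. For small $\varepsilon_0$, Proposition~\ref{apriori} applies to this path and to its gauge changes.

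We compute $\zeta'_{t,s}(a)$ from \eqref{z2}, with $\theta=Q_t$ and integration variable $t'$, and absorb the factor $e^{isc_R\int f\,d\sigma}$ into $\eta_{t',a}$. The derivatives of $\zeta_{t,s}$ and $\eta_{t',a}$ have $L^2$-norms at most $D=O(u^{3/2}+\varepsilon u^{-1/2})$. Since $\eta_{t',a}(a)=\zeta_{t,s}(a)$ and $\zeta_{t,s}(0)=\Lambda(s)$, it follows that $\eta_{t',a}=\Lambda(s)+O(\sqrt u\,D)$ uniformly. The two integrals in the bracket of \eqref{z2} are $O(u)$ and $O(\varepsilon u^{-1/2}D)$. Therefore
$$\zeta'_{t,s}(a)=\Lambda(s)\int\sigma(dt')\,(Q(t',t)-1)\big(k_{t'}(s-a)-k_{t'}(a)\big)+\mathrm{err}(a),$$
where $\|\mathrm{err}\|_{L^2(0,s)}=O(u^{3/2}+\varepsilon D)=O(u^{3/2}+\varepsilon^2u^{-1/2})$. Substitution in \eqref{ODE} gives $\Lambda'=G\Lambda+O(u+\varepsilon^3/u)$, with
\begin{multline*}
G(s):=\int k_t(s)\,\sigma(dt)\\
-\iint(1-\re Q(t,t'))\int_0^sk_t(s-a)\big(k_{t'}(s-a)-k_{t'}(a)\big)\,da\,\sigma(dt)\sigma(dt').
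\end{multline*}
Here we replaced $Q$ by $\re Q$, because the integral over $a$ is symmetric in $t,t'$. As $\int_0^u|G|\,ds=O(\varepsilon)$, we obtain
\begin{equation}\label{expG}
\Lambda(u)=\exp\Big(\int_0^uG(s)\,ds\Big)+O(u^2+\varepsilon^3).
\end{equation}

It remains to estimate $\re\int_0^uG\,ds$. For $0\le a\le u$, the function
$$K_t(a):=\int_0^ak_t(z)\,dz=\int_{|x|>1}(e^{iaf(t)x}-1)x^{-2}\nu(dx)$$
satisfies $\re K_t\le0$ and $|K_t|\le2\delta(u)$. So the first term of $G$ makes a nonpositive contribution. Next,
$$\int_0^u\!\!\int_0^sk_t(s-a)k_{t'}(a)\,da\,ds=\int_0^uk_t(u-a)K_{t'}(a)\,da=O(\varepsilon\delta(u)).$$
For the remaining term, put $h=f(t)x$, $h'=f(t')x'$ and $H(z)=(1-\cos uz)/z^2\ge0$. Then
$$\re\int_0^u(u-a)k_t(a)k_{t'}(a)\,da=-\iint\operatorname{sgn}(hh')\,H(h+h')\,\mu(dx)\mu(dx').$$
If $hh'>0$, then $H(h+h')\le2\min(u,|x|^{-1})\min(u,|x'|^{-1})$. So this region contributes at least $-2\delta(u)^2$. The region $hh'<0$ contributes a nonnegative amount. For $t\in\Delta_1$ and $t'\in\Delta_2$, this amount is
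$$\iint_{xx'>0}H(x-x')\,\mu(dx)\mu(dx')\ge\tfrac13S(u)^2,$$
because $H(z)\ge u^2/3$ for $|z|\le1/u$. Since $1-\re Q\ge0$, we conclude that
$$\re\int_0^uG\,ds\le-\gamma\varepsilon^2+C\delta(u)(\varepsilon+\delta(u)).$$
Together with \eqref{expG}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of {\rm(c)$\Rightarrow$(a)} in Theorem~\ref{crit}]
Suppose that (c) holds and \eqref{main} fails. We mark by an index $j$ the quantities associated with $\nu_j$. The measures $(1+x^2)^{-1}\nu_j$ are bounded and tight. Hence $\sup_j\nu_j([-1,1])<\infty$, and $\sup_j\delta_j(u)\to0$ as $u\to0$. For $|n|\ge2$, weak convergence gives
$$\liminf_j\mu_j((n-1,n+1))\ge\mu((n-1,n+1)).$$
By Fatou's lemma, $S_j(1)\to\infty$.

Fix $\varepsilon_1\in(0,\varepsilon_0]$ such that $e^{-\gamma\varepsilon_1^2/4}+C\varepsilon_1^3<1$. Halving $u$ merges the intervals in the definition of $S_j$ in pairs, so that
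$$S_j(u)/2\le S_j(u/2)\le S_j(u)/\sqrt2.$$
Let $u_j$ be the largest number $2^{-m}\le1$ with $S_j(u_j)\le\varepsilon_1$. For large $j$ we have $S_j(u_j)\ge\varepsilon_1/2$ and $u_j\le\varepsilon_1/S_j(1)$. Thus $u_j\to0$, and Proposition~\ref{decay} gives $\limsup_j|\Lambda_j(u_j)|<1$. On the other hand, the characteristic functions of a tight family are equicontinuous, and shifts do not change their moduli. So $|\Lambda_j(u_j)|\to1$, a contradiction.
\end{proof}

\begin{remark}
If $\nu$ is symmetric, $k_t$ does not depend on the sign of $f(t)$. So, if \eqref{main} fails, the same proof shows that already the single increment $\xi_R(\chi_{\Delta_1\cup\Delta_2})$ has no limit.
\end{remark}

\section{Chaotic decomposition without moments}

In this section $Q$ is arbitrary and $\nu$ satisfies \eqref{main}. Let $\M$ be the von Neumann algebra generated by the operators $e^{i\xi(f)}$. Let $L^2(\tau)$ be the Hilbert space obtained from $\M$ with the form $\tau(A_2^*A_1)$, and let $I:L^2(\tau)\to\F$ be the isometry $A\mapsto A\Omega$. For a Borel set $\Delta\subset T$, we define $\M(\Delta)$ by using only functions $f$ that vanish outside $\Delta$. We denote by $\F(\Delta)\subset\F$ the $Q$-Fock space over $L^2(\Delta\times\R)$.

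\begin{lemma}\label{local}
Let $\Delta\cap\Delta'=\varnothing$, $G\in\F(\Delta)$, $F\in\F(\Delta')$ and $A\in\M(\Delta)$. Then $G\cd F$ is defined by continuity, $AG\in\F(\Delta)$, and
$$\|G\cd F\|=\|G\|\,\|F\|,\qquad A(G\cd F)=(AG)\cd F.$$
\end{lemma}

\begin{proof}
Let $G$ and $F$ have $m$ and $n$ particles. The projection $P_{m+n}$ is an average over the symmetric group \cite[Section~2]{BLW}. Only the $m!\,n!$ permutations preserving the two groups of variables contribute to $(P_{m+n}(G\otimes F),G\otimes F)$. This gives the norm identity, since different pairs $(m,n)$ give orthogonal vectors.

If $f$ vanishes outside $\Delta$, each term of \eqref{trunc} preserves $\F(\Delta)$ and commutes with the map $G\mapsto G\cd F$ on finite-particle vectors, as in \cite[proof of Proposition~6.6]{BLW}. For $a^-$ this follows from \eqref{comm}, because $\partial_yF=0$ for $t\in\Delta$. Using analytic vectors, we get the statement for $A=e^{i\xi_R(f)}$. It then passes to products, sums and strong limits.
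\end{proof}

For $v\in\R$, put
$$e_v(x):=\frac{e^{ivx}-1}x,\qquad\psi(v):=\int_\R\big(e^{ivx}-1-ivx\one_1(x)\big)\,\frac{\nu(dx)}{x^2},$$
with the values at $x=0$ defined by continuity. Thus $\psi$ is the classical L\'evy exponent, and $\|e_v\|^2_{L^2(\nu)}=-2\re\psi(v)$.

\begin{proposition}\label{small}
Fix $v\in\R$. For $\Delta\in\mathcal B_0(T)$ with $d:=\sigma(\Delta)\to0$,
\begin{align}
\tau(e^{iv\xi(\chi_\Delta)})&=1+d\,\psi(v)+O(d^2),\label{LKf}\\
\big\|\big(e^{iv\xi(\chi_\Delta)}-\tau(e^{iv\xi(\chi_\Delta)})\big)\Omega-\chi_\Delta\otimes e_v\big\|&=O(d).\label{first}
\end{align}
\end{proposition}

\begin{proof}
It suffices to prove these estimates uniformly in $R$ for the measure $\one_R\nu$, whose exponent we denote by $\psi_R$. Use \eqref{ODE} with $f=v\chi_\Delta$ and $0\le s\le1$. By \eqref{kbound}, the path is of type $(A,B,1)$ with $A,B=O(d)$. So $\|\zeta'_{t,s}\|_{L^2}=O(d)$ by Proposition~\ref{apriori}. Equation \eqref{ODE} first gives $\Lambda=1+O(d)$, and hence $\zeta_{t,s}=1+O(d)$. Substituting these estimates back and integrating, we get
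$$\Lambda(1)=1+\int\sigma(dt)\int_0^1\Big[k_t(s)-\int_0^s\rho^0_t(s,a)\,da\Big]ds+O(d^2)=1+d\,\psi_R(v)+O(d^2).$$

Let $\Psi:=e^{i\xi_R(f)}\Omega$ and $g:=\chi_\Delta\otimes\one_Re_v$. By \eqref{prod} and Lemma~\ref{SD} with $s=L=1$, the one-particle component of $\Psi$ vanishes outside $\Delta\times[-R,R]$, and on this set
$$\Psi^{(1)}(t,x)=\int_0^1iv\,e^{iv(1-r)x}\zeta_{t,1}(r)\,dr=\Lambda(1)e_v(x)+\int_0^1e_{v(1-r)}(x)\zeta'_{t,1}(r)\,dr.$$
Hence $\|\Psi^{(1)}-g\|=O(d^{3/2})$ and $\|\Psi^{(1)}\|^2=\|g\|^2+O(d^2)$. We also have $|\Lambda(1)|^2=1-\|g\|^2+O(d^2)$. Since $\|\Psi\|=1$, the part of $\Psi$ with at least two particles has squared norm $O(d^2)$.
\end{proof}

\begin{remark}
By \eqref{LKf}, the process determines $\nu$. Lemma~\ref{local} gives pyramidal independence: $\tau(A_1AA_2)=\tau(A)\tau(A_1A_2)$ for $A\in\M(\Delta)$ and $A_1,A_2\in\M(\Delta')$. For anyons, the distribution of $\xi(\chi_\Delta)$ depends only on $\sigma(\Delta)$, because this is so for each $\xi_R$. For a general $Q$, stationarity should be understood in the form \eqref{LKf}. Indeed, already for $\nu=\delta_0$ the fourth moment of $\xi(\chi_\Delta)$ is $2\sigma(\Delta)^2+\int_{\Delta^2}Q\,d\sigma^{\otimes2}$.
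\end{remark}

We can now construct the stochastic integrals. Divide $\Delta\in\mathcal B_0(T)$ into sets $\Delta^1,\dots,\Delta^N$ of equal measure. The error vectors in \eqref{first} for these sets lie in the mutually orthogonal spaces $\F(\Delta^j)\ominus\mathbb C\Omega$. Therefore
\begin{equation}\label{sums}
\Big\|\sum_{j=1}^N\big(e^{iv\xi(\chi_{\Delta^j})}-\tau(e^{iv\xi(\chi_{\Delta^j})})\big)\Omega-\chi_\Delta\otimes e_v\Big\|=O(N^{-1/2}).
\end{equation}
The functions $e_v$ are total in $L^2(\nu)$. Indeed, suppose that $g$ is orthogonal to all of them. Since $e_{u+v}-e_u=e^{iux}e_v$, the finite measure $\bar ge_v\nu$ has zero Fourier transform. So $\bar ge_v=0$ a.e.\ for all rational $v$, whence $g=0$.

Thus, for each $p\in L^2(\nu)$, the closure of $\M(\Delta)$ in $L^2(\tau)$ contains an element $Y_p(\Delta)$ with $IY_p(\Delta)=\chi_\Delta\otimes p$. Let $\Delta_1,\dots,\Delta_n\in\mathcal B_0(T)$ be disjoint. For $A_j\in\M(\Delta_j)$, Lemma~\ref{local} gives
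$$A_1\dotsm A_n\Omega=A_1\Omega\cd\dotsm\cd A_n\Omega,\qquad\|A_1\dotsm A_n\Omega\|=\prod_j\|A_j\Omega\|.$$
So the product $Y_{p_1}(\Delta_1)\dotsm Y_{p_n}(\Delta_n)\in L^2(\tau)$ is defined by continuity, and $I$ maps it to $(\chi_{\Delta_1}\otimes p_1)\cd\dotsm\cd(\chi_{\Delta_n}\otimes p_n)$. Let $\mathcal H$ be the complex space $L^2(T,\sigma)$. As $\sigma$ is non-atomic, the indicators of such rectangles $\Delta_1\times\dots\times\Delta_n$ are total in $\mathcal H^{\otimes n}$. By linearity and continuity we obtain, for every $g\in\mathcal H^{\otimes n}$, a multiple stochastic integral in $L^2(\tau)$, and
\begin{equation}\label{MSI}
I\int_{T^n}g\,dY_{p_1}\dotsm dY_{p_n}=P_n\big[g(t_1,\dots,t_n)p_1(x_1)\dotsm p_n(x_n)\big].
\end{equation}
These vectors are total in $\G^{\cd n}$, so $I$ is onto.

The last step is the counting argument of \cite[Section~7]{BLW}, which works for any orthogonal basis $(p_k)_{k\ge0}$ of $L^2(\nu)$, finite or infinite. Expand $F\in\G^{\otimes n}$ as
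$$F=\sum_{k_1,\dots,k_n}F_{k_1,\dots,k_n}(t_1,\dots,t_n)\,p_{k_1}(x_1)\dotsm p_{k_n}(x_n).$$
A $Q$-symmetric $F$ is determined by its coefficients with $k_1\le\dots\le k_n$. If $k$ occurs $\alpha_k$ times in such a sequence, the corresponding coefficient is an arbitrary element of $\bigotimes_k\mathcal H^{\cd\alpha_k}$. The coefficients of all $n!/\alpha!$ rearrangements of the sequence have the same norm, where $\alpha!:=\prod_k\alpha_k!$. For $g\in\bigotimes_k\mathcal H^{\cd\alpha_k}$, the vector $P_n[g\,p_{k_1}\otimes\dots\otimes p_{k_n}]$ has coefficient $(\alpha!/n!)g$ at $(k_1,\dots,k_n)$ and zero at the other nondecreasing sequences. Its squared norm in $\F$ is therefore $\alpha!\,\|g\|^2\prod_k\|p_k\|^{2\alpha_k}$, and different $\alpha$ give orthogonal subspaces. We arrive at the following result.

\begin{theorem}\label{chaos}
Let $\nu$ satisfy \eqref{main}. Then $\Omega$ is cyclic for $\M$, so that $I:L^2(\tau)\to\F$ is unitary. Let $(p_k)$ be any orthogonal basis of $L^2(\nu)$. For each finitely supported sequence $\alpha=(\alpha_k)$ of nonnegative integers, put $|\alpha|:=\sum_k\alpha_k$ and
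$$\mathbb F_\alpha:=\Big(\bigotimes_k\mathcal H^{\cd\alpha_k}\Big)\prod_k\alpha_k!\,\|p_k\|^{2\alpha_k}.$$
Then the operator
$$\bigoplus_\alpha\mathbb F_\alpha\ni(g_\alpha)\mapsto\sum_\alpha\int_{T^{|\alpha|}}g_\alpha\,\underbrace{dY_{p_0}\dotsm dY_{p_0}}_{\alpha_0}\,\underbrace{dY_{p_1}\dotsm dY_{p_1}}_{\alpha_1}\dotsm\in L^2(\tau)$$
is unitary.
\end{theorem}

\begin{remark}
By Theorem~\ref{crit}, for $Q\not\equiv1$ the decomposition holds whenever the process exists. Suppose that $\nu$ is as in \cite{BLW}. On the domain used there, $\xi_R(f)$ converges to \eqref{old} plus a constant, so $\xi(f)$ extends this operator. If the $p_k$ are the orthogonal polynomials of $\nu$, the vectors \eqref{MSI} are the multiple integrals of \cite{BLW}, and we recover the expansion of \cite[Theorem~7.2]{BLW}.
\end{remark}

\section{$Q$-L\'evy processes with moments}

In \cite[Sections~5, 6]{BLW}, a $Q$-L\'evy process is defined by axioms. It is a family of symmetric operators $X(f)$, linear in $f\in B_0(T)$, on a common invariant domain. Its moments in a vector state $\tau$ are given by complex Radon measures $m_n$ on $T^n$. The cumulant measures $\mathsf c_n$ are defined by
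$$m_n=\sum_{\mathcal V}Q(\mathcal V;\cdot)\prod_{B\in\mathcal V}\mathsf c_{|B|}(dt_B).$$
The sum is over the partitions of $\{1,\dots,n\}$, and $Q(\mathcal V;\cdot)$ is the product of $Q(t_{\min B'},t_{\max B})$ over the pairs of blocks with $\min B<\min B'<\max B<\max B'$. One requires that the mixed cumulants of increments over disjoint sets vanish, and that $\tau(X(\chi_\Delta)^n)$ depend only on $\sigma(\Delta)$.

Theorem~7.2 of \cite{BLW} concerns only the processes constructed there. The usual argument of conditional positivity, compare with \cite{A2}, removes this restriction.

\begin{proposition}
Every process $X$ satisfying these axioms has the same moments as the field \eqref{old} plus a drift $b\int f\,d\sigma$, for some $b\in\R$ and some finite measure $\nu$ such that the polynomials are dense in $L^2(\nu)$. The $L^2$-space of the polynomials in $X$ is thereby identified with $\F$. In particular, it has the decomposition of Theorem~\ref{chaos}, with the orthogonal polynomials of $\nu$ as $p_k$.
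\end{proposition}

\begin{proof}
By independence, $\mathsf c_n$ is concentrated on the diagonal, and we regard it as a measure on $T$. Suppose that $\mathsf c_j=\gamma_j\sigma$ for $j<n$. Then $\tau(X(\chi_\Delta)^n)=\mathsf c_n(\Delta)+O(\sigma(\Delta)^2)$ for $\sigma(\Delta)\le1$. Take two sets of equal measure, cut each into $N$ equal parts, and let $N\to\infty$. By stationarity, $\mathsf c_n(\Delta)$ is a function of $\sigma(\Delta)$. This function is additive and locally bounded, so $\mathsf c_n=\gamma_n\sigma$.

For a polynomial $p(x)=\sum_{j\ge1}a_jx^j$, we now have
$$0\le\tau\big(p(X(\chi_\Delta))^*p(X(\chi_\Delta))\big)=\sigma(\Delta)\sum_{i,j}\bar a_ia_j\gamma_{i+j}+O(\sigma(\Delta)^2).$$
Hence $(\gamma_{n+2})_{n\ge0}$ is positive semidefinite. It is therefore the moment sequence of a measure $\nu$ for which the polynomials are dense in $L^2(\nu)$: one takes the spectral measure of a self-adjoint extension of the Jacobi matrix, see \cite{Si}. By \cite[Proposition~6.4]{BLW}, whose proof uses only the finiteness of the moments, the field \eqref{old} has first cumulant zero and diagonal cumulant measures $\big(\int x^{n-2}\nu(dx)\big)\sigma$ for $n\ge2$. A drift changes only the first cumulant. So the first assertion holds with $b=\gamma_1$.

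Apply the $k$-th power of \eqref{old}, with $f=\chi_\Delta$, to $\Omega$. The result is a multiple of $\Omega$, plus $\chi_\Delta\otimes x^{k-1}$, plus terms with at least two creation operators. The latter have norm $O(\sigma(\Delta))$. Summing over a fine partition as in \eqref{sums}, we approximate $\chi_\Delta\otimes x^{k-1}$ by polynomials in the field over $\Delta$, applied to $\Omega$. Products over disjoint sets behave as in Lemma~\ref{local}, and so they give a total subset of $\F$.
\end{proof}

\end{document}
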